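# No Robust Saturation of Chaos-Stabilized Fronts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the large-domain limit of the Matthews–Cox equations for pattern formation with Galilean symmetry. Simulations by Poon and Wittenberg indicated that, as the system size $L$ grows, solutions approach a single front whose amplitude saturates near 62, while its slope and the mean-square pattern amplitude $\gamma$ decay like $1/L$. We prove that this regime cannot survive random perturbations, even of size $e^{-cL}$. For small noise amplitude $\eta$, arbitrary initial data and every $L\ge C\ln(1/\eta)$, almost surely $\gamma\ge c/\ln^3(1/\eta)$. Amplitude death cannot persist on slopes below $(\frac13-o(1))/\ln(1/\eta)$, and the height of a persistent front must grow at least in proportion to its width. The proofs rest on a deterministic instability estimate whose exponential form is optimal. We also show that the time-stepping scheme used in the simulations cancels the growth of the most unstable mode when the large-scale field reaches 61.5, which points to discretization as the origin of the observed saturation.

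---

Much of what is known about spatiotemporal chaos comes from long simulations of model partial differential equations (PDEs) [1]. Extrapolating these to large systems is delicate when a quiescent region lies next to an active one. Such a region may amplify disturbances enormously before damping them, so that minute noise controls the observed state [2] and basins of attraction shrink exponentially with system size [3]. In this paper we quantify this effect rigorously for a chaotic system, and find that it changes the large-domain scaling.

We consider the Matthews–Cox (MC) equations [4]

$$A_T=A+4A_{XX}-ifA, \tag{1}$$

$$f_T=f_{XX}-|A|^2_X, \tag{2}$$

for a complex pattern amplitude $A$ and a real large-scale mode $f$, both $L$-periodic. They govern the onset of chaos in the Nikolaevskiy equation, and more generally in short-wave instabilities with reflection and Galilean symmetry [4,5]. Rigorous work in this setting has concerned the validity of the approximation and the steady rolls; see [6] and references therein.

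What is known about the long-time behavior of (1)–(2) is numerical. Sakaguchi and Tanaka [7] found shock-like fronts in $f$, inside which $A$ vanishes ("amplitude death") and outside which the dynamics are chaotic. They proposed that amplitude death is stable where $|f_X|$ exceeds about 0.44. Poon and Wittenberg [8] explored domains up to $L=819.2\pi$. For $L\lesssim220$ they found a front of slope about $-4.6$ and height proportional to $L$. For $L\gtrsim560$ the mean profile $g$ saturated at $\max g\approx62$, and the slope decayed like $1/L$. They identified this as the asymptotic regime of (1)–(2), and found it inconsistent with the local criterion of [7].

We show that a local slope threshold does exist in the presence of arbitrarily weak noise, that it excludes the saturated regime, and that the value 62 can be recovered from the numerical scheme alone.

***Amplitude death on large domains:*** The intensity $\rho=|A|^2$ satisfies

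$$\rho_T=2\rho+4\rho_{XX}-8|A_X|^2. \tag{3}$$

Thus $\sup|A|$ grows at most like $e^T$. Since (2) is a forced heat equation, solutions with $H^1$ data are global, and smooth for $T>0$. We write

$$\gamma=\liminf_{N\to\infty}\frac1{NL}\int_0^N\!\!\int_0^L|A|^2\,dX\,dT .$$

For a stationary front, averaging (2) shows that $-\gamma$ is also the slope in the dead region [8].

Fix $0<\delta\le1/20$ and put $K=8/\sqrt\delta$. Fix also a smooth, real, compactly supported bump $\phi\not\equiv0$, wide enough that $\int\phi_X^2\le(\delta^2/8)\int\phi^2$, and extend it periodically. Below, $c$ and $C$ are positive constants depending only on these choices, and never on $L$ or the solution.

Let $X_j=jL/\lceil L\rceil$. Given a small slope $s$, a *box* is a set

$$|X-X_j|\le K/s,\qquad n\le T\le n+1/(2s),$$

with $n$ an integer. We call the box *quiet* if throughout it

$$|A(X,T)|^2\le s,\qquad |f(X,T)-f(Y,T)|\le s\,(1+|X-Y|). \tag{4}$$

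Any box lying in a dead region with $|f_X|\le s$ is quiet.

To model noise, at each time $n=1,2,\dots$ we add a kick $\eta\xi_n$ to $A$; values at time $n$ are taken after the kick. Between kicks, (1)–(2) hold exactly. The $\xi_n$ are independent copies of the homogeneous Gaussian field

$$\xi=L^{-1/2}\sum_{k\in(2\pi/L)\mathbb Z}\frac{\zeta_k\,e^{ikX}}{1+k^2},$$

where the real and imaginary parts of the $\zeta_k$ are independent standard normal variables. We use only two properties of $\xi$:

- **(K1)** $\mathbb E\|\xi\|_{H^1}^2\le CL$.
- **(K2)** For each $j$, $\xi=z\,\phi(\cdot-X_j)+\xi'$, where $z$ is real, independent of $\xi'$, and has density at most $C$.

In the Gaussian case (K2) follows by projecting $(\zeta_k)$ orthogonally onto the direction corresponding to $\phi$; the variance of $z$ is $\|\phi-\phi_{XX}\|_{L^2}^{-2}$. Both properties also hold for the bounded kicks $c\sum_jz_j\phi(\cdot-X_j)$, with $z_j$ independent and uniform on $[-1,1]$.

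**Theorem.** *There are $c,\eta_0>0$ with the following property. Let $0<\eta\le\eta_0$,*

$$s=\frac{1/3-5\delta}{\ln(1/\eta)},\qquad L\ge\frac{8K}{s}. \tag{5}$$

*Then for any $H^1$ initial data, almost surely:*

*(a) The fraction of quiet boxes among those with $n\le N$ has upper limit at most $\eta^{2\delta}$ as $N\to\infty$.*

*(b) $\gamma\ge cs^3$.*

*(c) Let $8K/s\le\ell\le L$. Consider the integers $n$ for which there is an interval $J$ of length $\ell$ such that, on $J\times[n,n+\ell^2]$,*

$$|A|^2\le cs^3\qquad\text{and}\qquad\max f-\min f\le cs\ell .$$

*These integers have upper density at most $\eta^\delta L/\ell$.*

Each part excludes a feature of the saturated regime. By (a) the slope of a dead front cannot tend to zero as $L\to\infty$. By (b) neither can the mean-square amplitude, and the bound is far larger than the amount $O(\eta^2)$ that a kick supplies directly. By (c), a persistent dead region of width $L/2$ requires a front height at least $cL/\ln(1/\eta)$, whatever the shape of the profile.

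The noise may depend on $L$. In particular, (a) excludes a persistent dead region of width proportional to $L$ and slope $O(1/L)$ for all small $\eta\ge e^{-cL}$.

There is also a consequence for the noise-free equations. Call a nonempty set $\mathcal U$ of states a *trapping region with margin $\eta$* if evolving any of its members for unit time under (1)–(2), and then changing $A$ by at most $\eta$ in $C^2$, gives a member of $\mathcal U$.

**Corollary.** *For small $\eta$ and $L\ge C\ln(1/\eta)$, every trapping region with margin $\eta$ contains a state with $L^{-1}\int_0^L|A|^2\,dX\ge c/\ln^3(1/\eta)$.*

To see this, apply (b) with the bounded kicks, normalized to have $C^2$ norm at most 1. A solution starting in $\mathcal U$ lies in $\mathcal U$ at all integer times, and by (3), $\int|A|^2$ grows by at most a factor $e^2$ in between. Hence a trapping region on which the mean-square amplitude is $O(1/L)$ has margin at most $\exp(-cL^{1/3})$.

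***Transient growth:*** The mechanism is the transient amplification familiar from shear flows [9]. A slope $s$ in $f$ shifts the wave number $k$ of $A$ at rate $s$. A packet starting at $k=0$ therefore gains a factor $\exp[s^{-1}\int_0^{1/2}(1-4k^2)\,dk]=e^{1/(3s)}$ before it leaves the unstable band. We must show that this gain cannot be cancelled by the time dependence of $f$, by the feedback of $A$ on $f$, or by chaos outside the box.

**Lemma 1.** *Let $s$ be sufficiently small and $L\ge8K/s$. Suppose two solutions have the same $f$ at time $n$, that $A_1-A_2=z\phi(\cdot-X_j)$ at that time, and that they receive the same later kicks (possibly none). If the box at $(X_j,n)$ is quiet for both, then*

$$|z|\le e^{-(1/3-4\delta)/s}. \tag{6}$$

The proof uses the logarithmic convexity method [10], with the Gaussian-weighted frequency function of C.-C. Poon [11] localized by a cutoff as in [12].

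*Proof.* Translate so that $X_j=n=0$, and suppose that (6) fails. Put $D=A_1-A_2$, $d=f_1-f_2$ and $q=|A_1|^2-|A_2|^2$. Then $D$ and $d$ are continuous across kicks, and

$$D_T=D+4D_{XX}-if_1D-idA_2,\qquad d_T=d_{XX}-q_X .$$

In the box, $|q|\le2\sqrt s\,|D|$. Define

$$p(X,T)=\min_{|Y|\le K/s}\,[f_1(Y,T)+s|X-Y|].$$

By (4), $f_1=p+r$ with $|p_X|\le s$ and $0\le r\le s$.

*Step 1: Localization.* Let $\chi(X)$ be a cutoff with uniformly bounded derivatives, equal to 1 for $|X|\le K/s-2$ and to 0 for $|X|\ge K/s-1$. Call the two intervals in between the edge. We claim that

$$|d|\le C\ \text{ in the box},\qquad\int_0^{1/(2s)}\!\!\int_{\rm edge}|D_X|^2\,dX\,dT\le C. \tag{7}$$

For the first bound, take a smooth $\psi$ supported in $[-1,1]$ with $\int\psi=1$. By (2) and (4), each solution satisfies

$$\frac{d}{dT}\int\psi f=\int\psi_{XX}\,[f-f(0,T)]+\int\psi_X|A|^2=O(s).$$

Hence $|\int\psi d|\le C$ for $T\le1/(2s)$, while by (4) $d$ varies by at most $C$ across the box. For the second bound, multiply (3) by a cutoff equal to 1 on the edge and supported within distance 1 of it, and integrate between consecutive kicks. Each of the $O(1/s)$ time intervals contributes at most $Cs$.

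The functions $v=\chi D$ and $y=\chi d$ satisfy

$$v_T=v+4v_{XX}-ipv+E,\qquad E=-irv-iyA_2+E_0,$$

$$y_T=(y_X-a)_X+E_2,\qquad a=\chi q+E_1 .$$

Here $E_0=-8\chi_XD_X-4\chi_{XX}D$, $E_1=2\chi_Xd$ and $E_2=\chi_{XX}d+\chi_Xq$ are supported on the edge.

Set $t=1/(\delta s)-T$, so that $\delta s\le1/t\le2\delta s$, and introduce the weight

$$\Phi=(\delta st)^{-1/2}e^{-X^2/(16t)},\qquad\Phi_T=-4\Phi_{XX},\qquad\beta=\frac{\Phi_X}{\Phi}=-\frac X{8t}.$$

In this proof $\langle u,w\rangle=\operatorname{Re}\int\bar u\,w\,\Phi\,dX$, with norm $\|\cdot\|$, and primes denote time derivatives. Since $\delta K^2/16=4$, we have $\Phi\le e^{-3/s}$ on the edge for small $s$. Define $R(T)\ge0$ by

$$R^2=e^{1/s}\left(\|E_0\|^2+2\|E_1\|^2+2t\|E_2\|^2\right).$$

By (4) and (7), $\int R^2dT\le Cs^{-2}e^{-2/s}$. In particular,

$$\int_0^{1/(2s)}R^2\,dT\le s,\qquad\int_0^{1/(2s)}R\,dT\le s. \tag{8}$$

*Step 2: Differential inequalities.* Put

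$$m=\|v\|^2,\quad I=\|v_X\|^2,\quad\Lambda=I/m,\quad M=\|y\|^2,\quad\nu=\|E\|/\sqrt m .$$

For compactly supported $w$, integration by parts gives

$$(\|w\|^2)'=2\langle w,w_T-4w_{XX}\rangle-8\|w_X\|^2 .$$

With $w=v$ this is $m'=2m-8I+2\langle v,E\rangle$, so

$$(\ln m)'\ge2-8\Lambda-2\nu. \tag{9}$$

Let $\mathcal Dv=v_{XX}+\beta v_X$. Then $\langle\mathcal Dv,w\rangle=-\langle v_X,w_X\rangle$ and $\|\mathcal Dv\|^2=\|v_{XX}\|^2+I/(8t)$. Taking $w=v_X$ in the identity above, we obtain

$$I'=2I-8\|\mathcal Dv\|^2+I/t-2\langle v_X,ip_Xv\rangle-2\langle\mathcal Dv,E\rangle .$$

The function $Z=\mathcal Dv+\Lambda v$ has $\|Z\|^2=\|\mathcal Dv\|^2-\Lambda I$. Therefore

$$m\Lambda'=I'-\Lambda m'\le I/t+2s\sqrt{Im}-8\|Z\|^2-2\langle Z,E\rangle .$$

The last two terms sum to at most $\|E\|^2/8$, so

$$\Lambda'\le\Lambda/t+2s\sqrt\Lambda+\nu^2/8. \tag{10}$$

For $y$, the identity $\Phi_{XX}=(\beta^2-\frac1{8t})\Phi$ gives

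$$M'=-2\langle y_X+\beta y,\,y_X-a\rangle+2\langle y,E_2\rangle-4\|\beta y\|^2+\frac M{2t}.$$

Maximizing over $y_X$ bounds the first term by $\frac12\|a+\beta y\|^2\le\|a\|^2+\|\beta y\|^2$. The second term is at most $M/(2t)+2t\|E_2\|^2$. Since $\|\chi q\|^2\le4sm$,

$$M'\le M/t+8sm+e^{-1/s}R^2. \tag{11}$$

*Step 3: Continuation.* As $s\to0$, $\Phi(\cdot,0)\to1$ uniformly on the support of $v(\cdot,0)$. Hence

$$m(0)\ge c\,e^{-2(1/3-4\delta)/s},\qquad M(0)=0,\qquad\Lambda(0)\le\delta^2/4. \tag{12}$$

Let $\tau=(\frac12-3\delta)/s$, and consider the largest interval $[0,T_*]\subset[0,\tau]$ on which

$$m\ge e^{-1/s},\qquad M\le\sqrt s\,m,\qquad\sqrt\Lambda\le\tfrac12-\delta. \tag{13}$$

On it, $\nu\le s+s^{3/4}+R$. By (8), $\int\nu^2dT=O(\sqrt s)$ and $\int\nu\,dT=O(s^{-1/4})$. We show that all three inequalities in (13) are strict on this interval.

First, (9) gives $(\ln m)'\ge6\delta-2R$ for small $s$. Hence $m\ge m(0)/2>e^{-1/s}$.

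Second, combining this with (11),

$$(M/m)'\le-4\delta\,M/m+8s+2R+R^2 .$$

Hence $M/m\le2s/\delta+3s<\sqrt s$.

Third, $\Lambda/t\le\delta s\sqrt\Lambda$. By (10), the function $\kappa=(\Lambda+\delta^2/4)^{1/2}$ satisfies $\kappa'\le(1+\delta/2)s+\nu^2/(8\delta)$. Since $\kappa(0)\le\delta/\sqrt2$ and $sT\le\frac12$,

$$\sqrt\Lambda\le sT+\frac\delta{\sqrt2}+\frac\delta4+O(\sqrt s)\le sT+\delta\le\tfrac12-2\delta. \tag{14}$$

By continuity $T_*=\tau$. Inserting (14) in (9) yields

$$\ln\frac{m(\tau)}{m(0)}\ge\frac2s\int_\delta^{1/2-2\delta}(1-4k^2)\,dk-Cs^{-1/4}\ge\frac2s\left(\frac13-3\delta\right)-Cs^{-1/4}.$$

With (12), this makes $m(\tau)$ exponentially large in $1/s$. But (4) gives $m(\tau)\le4s\int\Phi\,dX\le C\sqrt s$, a contradiction. ∎

The exponential scale in (6) is optimal, up to the constant in the exponent. To see this we use the exact dead state $A=0$, $f=-sX$ on the whole line, to which the local proof above also applies.

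**Proposition.** *Let $0<s\le1$ and $f=-sX+\tilde f$. If $|A|$ and $|\tilde f|$ are initially at most $a_0=se^{-1/s}/20$, then the noise-free solution satisfies (4) everywhere for all time, and $A\to0$ uniformly.*

*Proof.* For $\tilde f=0$, Eq. (1) has the classical propagator for a linear potential [13],

$$e^{T-s^2T^3/3}\,(16\pi T)^{-1/2}\exp\left[-\frac{(X-Y)^2}{16T}+\frac{isT(X+Y)}2\right].$$

Its norm on bounded functions is $e^{T-s^2T^3/3}$. The maximum of $(1+s)T-s^2T^3/3$ is $2(1+s)^{3/2}/(3s)$, so this norm is at most $\Gamma e^{-sT}$ with $\Gamma=4e^{2/(3s)}$.

As long as $|\tilde f|\le s/(2\Gamma)$, Duhamel's formula and Gronwall's inequality give $|A|\le\Gamma a_0e^{-sT/2}$. Then by (2),

$$|\tilde f|\le a_0+\Gamma^2a_0^2\int_0^T\frac{e^{-sS}\,dS}{\sqrt{\pi(T-S)}}\le a_0+\frac{\Gamma^2a_0^2}{\sqrt s}\le0.09\,se^{-2/(3s)}<\frac s{2\Gamma}.$$

Both bounds therefore hold for all time, and they imply (4). ∎

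***Averaged amplitudes and front heights:*** We now prove the Theorem, beginning with the frequency of quiet boxes.

*Proof of (a).* Fix a box at $(X_j,n)$ with $n\ge1$. Decompose $\xi_n$ as in (K2), and condition on $\xi'$ and on all other kicks. By Lemma 1, the values of $z$ that make the box quiet form a set of diameter at most $\eta^{-1}e^{-(1/3-4\delta)/s}\le\eta^{3\delta}$. The conditional probability of a quiet box is thus at most $C\eta^{3\delta}\le\eta^{2\delta}$.

Let $Q_n\in[0,1]$ be the fraction of quiet boxes among those starting at time $n$. Then $\mathbb E[Q_n\mid\xi_1,\dots,\xi_{n-1}]\le\eta^{2\delta}$. Also, $Q_n$ depends only on the kicks before time $n+n_0$, where $n_0=\lfloor1/(2s)\rfloor+1$. Along each residue class modulo $n_0$, the $Q_n$ minus these conditional expectations are bounded martingale differences. Their averages tend to zero almost surely, which proves (a). ∎

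For (b) and (c) we show that a weak pattern leaves most boxes quiet. This requires care, since $f$ is driven by $|A|^2$ over the whole domain and the whole past, and a direct estimate loses a factor $\ln L$.

Call $[X_j,X_{j+1})\times[n,n+1)$ a *cell*. For an $L$-periodic function $\sigma$, let $|\sigma|_*$ be the sum of $\sup|\sigma|$ over all cells in one spatial period. Let $G(X,S)=(4\pi S)^{-1/2}e^{-X^2/(4S)}$ for $S>0$ and $G=0$ otherwise, and let $\star$ denote space-time convolution.

**Lemma 2.** *Let $\sigma\ge0$ be bounded, $L$-periodic and supported in a bounded time interval, and put $h=-G_X\star\sigma$. In all but at most $Cs^{-3}|\sigma|_*$ boxes,*

$$\sigma\le s,\qquad|h(X,T)-h(Y,T)|\le s+\tfrac s2|X-Y|. \tag{15}$$

We use the parabolic Calderón–Zygmund theorem [14] in the following form. Put $\varrho=|X|+|S|^{1/2}$. Suppose a kernel $\mathcal K\in L^2(\mathbb R^2)$ has bounded Fourier transform, and that $\varrho^3\mathcal K$, $\varrho^4\mathcal K_X$ and $\varrho^5\mathcal K_S$ are bounded. Then for all $\lambda>0$,

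$$\operatorname{meas}\{|\mathcal K\star\sigma|>\lambda\}\le C\|\sigma\|_{L^1}/\lambda. \tag{16}$$

*Proof.* Let $\vartheta(S)$ increase smoothly from 0 for $S\le\frac12$ to 1 for $S\ge1$. Split $h=h_1+h_2$ with $h_2=-(\vartheta G_X)\star\sigma$. The kernel $(1-\vartheta)G_X$ is integrable, and translations change $|\sigma|_*$ by at most a factor 4. Hence $|h_1|_*\le C|\sigma|_*$.

Next, $u=\partial_Xh_2=-\mathcal K\star\sigma$ with $\mathcal K=\vartheta G_{XX}$. This kernel obeys the pointwise bounds above. Its Fourier transform,

$$-\frac{k^2}{k^2+i\omega}\int\vartheta_S\,e^{-(k^2+i\omega)S}\,dS,$$

has modulus at most 1, so (16) applies. It also holds per period, with a constant independent of $L$. To see this, apply (16) to $\sigma$ truncated to many periods, divide by their number and let that number tend to infinity. End effects vanish because $\mathcal K$ has Gaussian tails in $X$ on bounded time intervals.

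The oscillation of $u$ on a cell is at most $C\iint_{\rm cell}(|u_X|+|u_T|+|u_{XT}|)$. Since $\mathcal K_X$, $\mathcal K_S$ and $\mathcal K_{XS}$ are integrable, these oscillations sum to at most $C|\sigma|_*$. A cell on which $\sup|u|>s/2$ either has oscillation above $s/4$, or has $|u|>s/4$ throughout. By the oscillation bound and (16), there are at most $C|\sigma|_*/s$ such cells.

Thus $\sigma\le s$, $|h_1|\le s/2$ and $|\partial_Xh_2|\le s/2$ outside at most $C|\sigma|_*/s$ cells. Each cell meets at most $Cs^{-2}$ boxes, and (15) holds in every box that avoids these cells. ∎

*Proof of (b).* Let $\sigma=\rho$ for $0\le T<N$, and $\sigma=0$ otherwise. Write $[\rho](T)$ for the sum over $j$ of the supremum of $\rho(\cdot,T)$ on $[X_j,X_{j+1}]$. By (3) and the comparison principle,

$$\rho(\cdot,T)\le e^2\,G(\cdot,4(T-S))*\rho(\cdot,S) \tag{17}$$

whenever $S<T$ lie between the same two kicks. Letting $T\uparrow n$ and averaging over $S\in[n-1,n-\frac12]$ gives $[\rho](n^-)\le C\int_{n-1}^n\int_0^L\rho$. By the Sobolev inequality on each grid interval,

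$$[\rho](n)\le2[\rho](n^-)+C\eta^2\|\xi_n\|_{H^1}^2 .$$

Finally, (17) with $S=n$ bounds the contribution of the cells at time $n$ to $|\sigma|_*$ by $C[\rho](n)$. Altogether,

$$|\sigma|_*\le C\int_0^N\!\!\int_0^L\rho\,dX\,dT+C\eta^2\sum_{n<N}\|\xi_n\|_{H^1}^2+C[\rho](0).$$

For $T<N$, $f-h$ is the heat evolution of $f(\cdot,0)$. Its gradient is below $s/2$ after a time independent of $N$. By Lemma 2, the number of boxes with $n\le N$ that are not quiet is therefore at most $Cs^{-3}|\sigma|_*$, plus a number independent of $N$.

By (a), there are at least $LN/2$ such boxes for large $N$. Dividing by $LN$, and using (K1) and the law of large numbers, we find

$$\tfrac12\le Cs^{-3}(\gamma+\eta^2).$$

Since $\eta^2/s^3\to0$ as $\eta\to0$, this proves (b). ∎

*Proof of (c).* Let $n$ and $J$ be as in the statement. Let $\sigma=\rho$ on $\Omega=J\times[n,n+\ell^2]$ and its periodic copies, and $\sigma=0$ elsewhere. Then $|\sigma|_*\le Ccs^3\ell^3$. Since $\int|G_X|\,dX=(\pi S)^{-1/2}$, we also have $|h|\le2cs^3\ell$ on $\Omega$.

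Inside $\Omega$, the function $f-h$ solves the heat equation and has oscillation at most $5cs\ell$. Let $\Omega'$ consist of the middle half of $J$ during the second half of the time interval. The interior gradient estimate for the heat equation gives $|(f-h)_X|\le Ccs$ on $\Omega'$.

The set $\Omega'$ contains at least $\ell^3/20$ boxes, and (15) fails in at most $Cc\,\ell^3$ of them. If $c$ is small, at least $\ell^3/40$ of them are therefore quiet. Each quiet box arises in this way from at most $\ell^2+1$ values of $n$. By (a), the upper density of such $n$ is at most $C\eta^{2\delta}L/\ell\le\eta^\delta L/\ell$. ∎

***Saturated profiles:*** It remains to account for the plateau seen in [8]. Those computations used the exponential time differencing scheme ETDRK4 [15] with step $H=0.02$. We assume the standard splitting, in which the linear terms are integrated exactly and $-ifA$ is treated explicitly.

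Near a broad extremum, $f$ is close to a constant $F$. In (1) a constant $F$ only rotates the phase of $A$, as Galilean invariance requires, and the most unstable mode $k=0$ grows at rate 1 for every $F$. The scheme does not share this invariance.

Put $\theta=HF$ and $b=(e^{H/2}-1)/H$. For uniform $A$ and $f\equiv F$, the three intermediate stages multiply $A$ by

$$a_1=e^{H/2}-i\theta b,\qquad a_2=e^{H/2}-i\theta b\,a_1,\qquad a_3=e^{H/2}a_1-i\theta b\,(2a_2-1).$$

A full step multiplies it by

$$P=e^H-i\theta\,[w_1+2w_2(a_1+a_2)+w_3a_3],$$

where the weights of [15], written as series, are

$$(w_1,w_2,w_3)=\sum_{j\ge0}\frac{H^j}{(j+3)!}\left((j+1)^2,\ j+1,\ 1-j\right).$$

Expanding, $P=\sum_{j=0}^4P_j(-i\theta)^j$ with the following coefficients.

| Coefficient | Exact expression | Value at $H=0.02$ |
|---|---|---|
| $P_0$ | $e^H$ | 1.0202013 |
| $P_1$ | $w_1+4e^{H/2}w_2+e^Hw_3$ | 1.0202013 |
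| $P_2$ | $b\,[2(1+e^{H/2})w_2+(3e^{H/2}-1)w_3]$ | 0.5101007 |
| $P_3$ | $2b^2(w_2+e^{H/2}w_3)$ | 0.1700341 |
| $P_4$ | $2b^3w_3$ | 0.0422961 |

With coefficients rounded to six decimals,

$$|P|^2-1=0.040811-0.000434\,\theta^4-0.014239\,\theta^6+0.001789\,\theta^8. \tag{18}$$

This decreases for $0<\theta<2$. It is about $+2.5\times10^{-4}$ at $F=61.4$ and $-1.2\times10^{-4}$ at $F=61.5$. The numerical growth rate $\mu(F)=H^{-1}\ln|P|$, which should equal 1, thus falls to 0.91 at $F=40$ and to 0.69 at $F=50$. It changes sign at

$$F_H\approx61.5. \tag{19}$$

This agrees with the reported $\max g\approx62$ to about one percent, with no adjustable parameter.

For small $H$ and $\theta$ the same formulas give

$$|P|^2-1=2H-\theta^6/72+O(\theta^8+H\theta^4+H^2).$$

Hence $F_H\sim12^{1/3}H^{-5/6}$, and the threshold disappears as $H\to0$.

***Discussion:*** The scaling $\gamma=O(1/L)$ with a front of bounded height cannot be a robust large-$L$ limit of the MC equations. For any small noise, $\gamma$ and the slope of a persistent dead front are bounded below uniformly in $L$, and the front height grows at least linearly with its width. This establishes a local necessary condition of the type proposed in [7], with a threshold that depends logarithmically on the noise. It is consistent with the scaling found in [8] on small domains.

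We have not proved that a single front forms, nor bounded $\gamma$ from above. Exactly noise-free saturated solutions are not excluded; Lemma 1 and the Corollary show that they would be exponentially fragile. The Theorem also conflicts only with the extrapolation in [8], and not with the data. For $\eta\approx10^{-16}$, (5) gives $s<0.01$, which is below the slopes reached there.

That discretization causes the observed plateau is an inference from (19), not a theorem. A heuristic argument suggests how it would act. Rescaling (1)–(2) shows that replacing the growth rate 1 by $\mu$ multiplies all slopes by $\mu^{3/2}$. If the slope 4.6 is selected near the extrema of the profile, the computed fronts should obey $\gamma\approx4.6\,\mu(\max g)^{3/2}$. The slope would then be constant for low fronts and would decay as $\max g$ approaches $F_H$, as observed.

This explanation can be tested directly: by the formula for $P$, halving the step to $H=0.01$ should raise the plateau to about 109. Whether the abrupt collapse to a single front reported in [8] survives as $H\to0$ remains open.

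---

**References**

[1] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[2] R. J. Deissler, J. Stat. Phys. **40**, 371 (1985).

[3] B. Sandstede and A. Scheel, J. Differential Equations **208**, 176 (2005).

[4] P. C. Matthews and S. M. Cox, Phys. Rev. E **62**, R1473 (2000).

[5] R. W. Wittenberg and K.-F. Poon, Phys. Rev. E **79**, 056225 (2009).

[6] N. V. Konev, F. A. Vyazanitsyn, and I. A. Knyazev, arXiv:2610.39611 (2026).

[7] H. Sakaguchi and D. Tanaka, Phys. Rev. E **76**, 025201(R) (2007).

[8] K.-F. Poon and R. W. Wittenberg, *Coarsening to Chaos-Stabilized Fronts*, arXiv:1006.0194 (2010).

[9] L. N. Trefethen, A. E. Trefethen, S. C. Reddy, and T. A. Driscoll, Science **261**, 578 (1993).

[10] S. Agmon and L. Nirenberg, Comm. Pure Appl. Math. **20**, 207 (1967).

[11] C.-C. Poon, Comm. Partial Differential Equations **21**, 521 (1996).

[12] L. Escauriaza, F. J. Fernández, and S. Vessella, Appl. Anal. **85**, 205 (2006).

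[13] J. E. Avron and I. W. Herbst, Commun. Math. Phys. **52**, 239 (1977), for the Schrödinger analogue.

[14] E. B. Fabes and N. M. Rivière, Studia Math. **27**, 19 (1966); E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chap. I, Sec. 5.

[15] S. M. Cox and P. C. Matthews, J. Comput. Phys. **176**, 430 (2002).
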